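\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hirsch}{Theorem (Hirsch)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Nonunique tangent maps by calibration]{Nonunique tangent maps of minimizing $p$-harmonic maps: a short proof by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hirsch's theorem that, for every $p>1$, a uniquely minimizing $p$-harmonic map can have a continuum of tangent maps at an isolated singularity. Starting from any gradient flow, we write down a target metric for which every flow line gives a minimizer. Minimality and uniqueness follow from Young's inequality and the divergence theorem. An explicit spiralling flow line then gives the example.
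\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^m$ be the unit ball and $N$ a smooth Riemannian manifold, isometrically embedded in a Euclidean space. For $V\in W^{1,p}(B,N)$ put $E(V)=\int_B|DV|^p$. We call $U$ \emph{uniquely minimizing} if $E(V)>E(U)$ for every $V\ne U$ with the same trace. Such a map is in particular $p$-harmonic. A \emph{tangent map} of $U$ at $0$ is a limit in $W^{1,p}_{\rm loc}(\R^m)$ of maps $x\mapsto U(\lambda_jx)$ with $\lambda_j\downarrow0$.

\subsection*{Known results}
Let $p=2$. The tangent map of a minimizer is unique if $N$ is analytic and some tangent map is smooth away from the origin (Simon \cite{Simon}). It is also unique if $m=3$ and $\dim N=2$ (Gulliver and White \cite{GW}). White \cite{White} constructed harmonic maps into smooth targets with a continuum of tangent maps. He also announced minimizing examples on $B^4$, with a proof too long to include in that article. For minimizers and general $p$, the known result is the following \cite{Hirsch}.

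\begin{hirsch}
For every $p>1$ there is $m(p)$ such that for every $m>m(p)$ there are a smooth manifold $N$ of dimension $n\ge m+2$ and a uniquely minimizing $p$-harmonic map $U\colon B\to N$ with an isolated singularity at $0$ and a continuum of distinct tangent maps.
\end{hirsch}

To our knowledge, the proof in \cite{Hirsch} is the only one available. It assumes $m-p>2\sqrt{m-1}$, that is, $m>p+2+2\sqrt p$, and has three parts.
\begin{itemize}
\item[(a)] Minimizers are shown to be equivariant, using symmetrization, a gradient bound derived from the monotonicity formula, and Hardy's inequality.
\item[(b)] Finite energy solutions of the resulting second order ODE are shown to be unique minimizers among equivariant maps.
\item[(c)] A spiralling solution of that ODE is found by White's shooting and compactness argument.
\end{itemize}

\subsection*{What is new}
We prove the following statement, which contains Hirsch's theorem.

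\begin{theorem}\label{main}
Let $p>1$, $m>\max\{5,\ p+2+2\sqrt{p-1}\}$ and $n\ge m+1$. Put $T=(\R/2\pi\Z)^{n-m+1}$. There are a smooth metric on the $n$-manifold $N=T\times S^{m-1}$, a circle $\Gamma\subset T$, and a uniquely minimizing map $U\in W^{1,p}(B,N)$ such that $U$ is smooth except at $0$ and its tangent maps at $0$ are exactly
\[
x\mapsto (z,\,x/|x|),\qquad z\in\Gamma .
\]
\end{theorem}

The main novelty is the proof, which occupies Sections~\ref{sec:cal} and~\ref{sec:spiral}. Instead of fixing the metric and looking for a solution, we fix a function $W$ and define the metric from $W$ by an explicit formula. One pointwise inequality then shows that \emph{every} gradient line of $W$ gives a uniquely minimizing map (Proposition~\ref{cal}). This replaces (a) and (b). Part (c) becomes the computation of two partial derivatives. The proof uses no existence or regularity theory for minimizers, no monotonicity formula, no symmetrization and no second order equation.

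As by-products, the target is compact, its dimension may be $m+1$, and the range of $(p,m)$ is larger. Hirsch also remarks that one target can serve for a compact set of pairs $(p,m)$. We recover this in the appendix, which is not needed for Theorem~\ref{main}.

\subsection*{Sources of the ideas}
The product form of the target and the equivariant form of $U$ are White's. Our verification argument is the classical Hamilton--Jacobi method, with the potential built from $W$ as in Bogomolny's trick. Null Lagrangians were used for the map $x/|x|$ by Lin \cite{Lin}. The term containing $\kappa$ in \eqref{X} is a pointwise substitute for Hardy's inequality, as used by Hong \cite{Hong} and Hirsch. The function \eqref{phi} is a variant of the ``Mexican hat'' of Absil, Mahony and Andrews \cite{AMA}, which goes back to an idea of Curry.

\section{Every gradient line gives a minimizer}\label{sec:cal}

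Let $1<p<m$. We write
\[
r=|x|,\quad \nu=\frac x{|x|},\quad k=m-1,\quad \alpha=m-p,\quad q=\frac p{p-1},\quad s=\max\Bigl\{\frac q2-1,\,0\Bigr\}.
\]
Assume that there is a number $\kappa>1$ with
\begin{equation}\label{cond}
\alpha\kappa-k>(\kappa^2-1)\Bigl(1+\frac{\kappa^2-1}{k}\Bigr)^{s}.
\end{equation}
For each $p$ this holds for all large $m$: with $\kappa=2$ the left side is $m-2p+1$ and the right side is at most $3\cdot4^s$.

Let $(\Sigma,g_\Sigma)$ be a closed Riemannian manifold, let $\phi\in C^\infty(\Sigma)$ and let $\eps>0$. Define functions on $\Sigma$ by
\begin{equation}\label{def}
W=\frac{k}{p\alpha}+\eps\phi,\qquad
\ell=p\bigl(\alpha W+|\nabla W|^2\bigr),\qquad
h=\frac{\ell-|\nabla W|^2}{k},
\end{equation}
and put $K=\kappa^2/h-h+|\nabla h|^2$. As $\eps\to0$ we have $\ell\to k$, $h\to1$ and $K\to\kappa^2-1$ uniformly. By \eqref{cond} we can therefore fix $\eps>0$ and $\delta>0$ such that $\ell,h,K>0$ and
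\begin{equation}\label{delta}
\alpha\kappa-kh-K(1+K/\ell)^s\ge\delta\qquad\text{on }\Sigma .
\end{equation}
With $g_S$ the round metric of the unit sphere $S^k\subset\R^m$, give $N=\Sigma\times S^k$ the metric
\[
g=\ell^{\,2/p-1}\,g_0,\qquad\text{where}\quad g_0=g_\Sigma+h\,g_S .
\]
Below, a subscript $0$ on a norm or inner product refers to $g_0$.

\begin{proposition}\label{cal}
If $\gamma\colon(-\infty,0]\to\Sigma$ solves $\dot\gamma=\nabla W(\gamma)$, then $U(x)=(\gamma(\log r),\nu)$ is a uniquely minimizing map from $B$ to $(N,g)$.
\end{proposition}

\begin{proof}
Since $|DU|\le C/r$ and $p<m$, we have $U\in W^{1,p}(B,N)$. Let $V=(z,v)\in W^{1,p}(B,N)$ have the same trace as $U$, and put $c=v\cdot\nu\in[-1,1]$. Functions on $\Sigma$ are evaluated at $z=z(x)$. Consider the vector field
\begin{equation}\label{X}
X_V=r^{1-p}\Bigl[\,h\,(v-c\nu)+\bigl(W-\kappa(1-c)\bigr)\nu\Bigr].
\end{equation}

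\emph{Step 1: the integral of $\dv X_V$ does not depend on $V$.}
The field $X_V$ is of class $W^{1,p}$ away from $0$, and $|\dv X_V|\le C(r^{-p}+|DV|^p)\in L^1(B)$. Its flux through the sphere of radius $\rho$ is $O(\rho^{\alpha})$. On $\partial B$ it equals $W(\gamma(0))\,\nu$. Hence
\begin{equation}\label{flux}
\int_B\dv X_V=|S^k|\,W(\gamma(0)).
\end{equation}

\emph{Step 2: computing the divergence.}
With $z$ and $v$ held constant, the fields $r^{1-p}(v-c\nu)$, $r^{1-p}\nu$ and $r^{1-p}c\nu$ have divergence $-kc\,r^{-p}$, $\alpha r^{-p}$ and $\alpha c\,r^{-p}$. So the chain rule gives
\[
r^p\dv X_V=r\langle A,DV\rangle_0-khc+\alpha W-\alpha\kappa(1-c).
\]
Here $A\colon\R^m\to T_{(z,v)}N$ sends a vector $e$ to the $g_0$-gradient of $r^{p-1}X_V\cdot e$ with respect to $(z,v)$. Explicitly, if $P$ is the orthogonal projection of $\R^m$ onto $v^\perp$, then
\[
A\nu=\Bigl(\nabla W,\ \frac\kappa h\,P\nu\Bigr),\qquad
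Ae=\bigl((v\cdot e)\nabla h,\ Pe\bigr)\quad\text{for }e\perp\nu .
\]
By \eqref{def} we have $\alpha W-kh=\ell/p-\ell=-\ell/q$. Therefore
\begin{equation}\label{div}
r^p\dv X_V=r\langle A,DV\rangle_0-\frac\ell q-(\alpha\kappa-kh)(1-c).
\end{equation}
For an orthonormal basis $e_1,\dots,e_k$ of $\nu^\perp$ we have $\sum_i(v\cdot e_i)^2=|P\nu|^2=1-c^2$ and $\sum_i|Pe_i|^2=k-(1-c^2)$. Thus
\[
|A|_0^2=|\nabla W|^2+kh+\Bigl(\frac{\kappa^2}h-h+|\nabla h|^2\Bigr)(1-c^2)=\ell+K(1-c^2).
\]

\emph{Step 3: minimality.}
By the mean value theorem,
\begin{equation}\label{mvt}
(1+\tau)^{q/2}\le1+\tfrac q2\,\tau(1+\tau)^s\qquad\text{for }\tau\ge0 .
\end{equation}
We apply in turn the Cauchy--Schwarz inequality, Young's inequality, and \eqref{mvt} together with $1-c^2\le\min\{1,\,2(1-c)\}$:
\begin{align*}
r\langle A,DV\rangle_0
&\le r|DV|_g\cdot\ell^{\,1/2-1/p}|A|_0\\
&\le\frac{r^p}p|DV|_g^p+\frac\ell q\Bigl(1+\frac{K(1-c^2)}\ell\Bigr)^{q/2}\\
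&\le\frac{r^p}p|DV|_g^p+\frac\ell q+K(1+K/\ell)^s(1-c).
\end{align*}
Inserting this in \eqref{div} and using \eqref{delta}, we obtain
\begin{equation}\label{key}
\frac1p|DV|_g^p\ \ge\ \dv X_V+\delta\,\frac{1-c}{r^p}\qquad\text{a.e.\ in }B .
\end{equation}
For $V=U$ we have $c=1$ and $rDU=A$, so both sides of \eqref{key} equal $\ell/(pr^p)$. Integrating \eqref{key} and using \eqref{flux} gives
\[
E(V)\ge E(U)+p\delta\int_B\frac{1-c}{r^p}\ge E(U).
\]

\emph{Step 4: uniqueness.}
Suppose $E(V)=E(U)$. Then $c=1$, that is $v=\nu$, almost everywhere. Equality also holds in the Cauchy--Schwarz inequality, so $DV$ is a multiple of $A$ at almost every point. The sphere components of $DV$ and $A$ are now $P/r$ and $P$, so $DV=A/r$. In particular $r\partial_rz=\nabla W(z)$. On almost every ray, $z$ is locally absolutely continuous in $r\in(0,1]$ and equals $\gamma(0)$ at $r=1$. Uniqueness for this initial value problem gives $z=\gamma(\log r)$. Hence $V=U$.
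\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:spiral}

\subsection*{A spiralling gradient line}
Let $\Sigma=T$ with the flat metric. Call its first two coordinates $\theta$ and $y$, with $y\in(-\pi,\pi]$, and let $\Gamma$ be the circle $\{(\theta,0,\dots,0)\}$. Fix a smooth function $\chi(y)$ equal to $1$ for $y\le2$ and to $0$ for $y\ge3$. Put
\begin{equation}\label{phi}
\phi=\chi(y)\,e^{-1/y}\Bigl(1-\frac{\sin(\theta-1/y)}{1+y^4}\Bigr)\quad\text{for }y>0,\qquad \phi=0\quad\text{for }y\le0 .
\end{equation}
This function is smooth on $T$, because as $y\downarrow0$ each derivative is $O(y^{-j}e^{-1/y})$ for some $j$. Along the spiral $\sigma(y)=(1/y,\,y,\,0,\dots,0)$, $0<y\le1$, we have
\[
\partial_\theta\phi=-\frac{e^{-1/y}}{1+y^4},\qquad
\partial_y\phi=\frac{e^{-1/y}}{y^2}\Bigl(1-\frac1{1+y^4}\Bigr)=\frac{y^2e^{-1/y}}{1+y^4}=:b(y).
\]
That is, $\nabla\phi(\sigma(y))=b(y)\,\sigma'(y)$.

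Let $y(t)$ solve $\dot y=\eps b(y)$ with $y(0)=1$. Since $0<b(y)\le y$ on $(0,1]$, the solution exists and is positive for all $t\le0$, and it tends to $0$ as $t\to-\infty$. The curve $\gamma(t)=\sigma(y(t))$ solves $\dot\gamma=\nabla W(\gamma)$. Its angle $1/y(t)$ tends continuously to infinity, and $\nabla W=0$ on $\Gamma$. Hence
\begin{equation}\label{limit}
\text{as }t\to-\infty,\quad\dot\gamma(t)\to0\ \text{ and the set of limit points of }\gamma(t)\text{ is }\Gamma .
\end{equation}

\subsection*{The tangent maps}
By Proposition~\ref{cal}, $U=(\gamma(\log r),\nu)$ is uniquely minimizing. It is smooth away from $0$ and discontinuous at $0$. Suppose $\lambda_j\downarrow0$ and $\gamma(\log\lambda_j)\to z$. Since $\dot\gamma\to0$, the maps
\[
U(\lambda_jx)=\bigl(\gamma(\log\lambda_j+\log r),\ \nu\bigr)
\]
converge to $(z,\nu)$ in $C^1_{\rm loc}(\R^m\setminus\{0\})$. Their gradients are bounded by $C/r\in L^p_{\rm loc}$, so they also converge in $W^{1,p}_{\rm loc}(\R^m)$. Every sequence $\lambda_j\downarrow0$ has a subsequence of this kind, and by \eqref{limit} the points $z$ that occur are exactly those of $\Gamma$.

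This proves the conclusion of Theorem~\ref{main} whenever \eqref{cond} holds. In particular, Hirsch's theorem is proved.

\subsection*{The explicit range}
The hypothesis on $m$ in Theorem~\ref{main} says that $m\ge6$ and $\alpha>2\sqrt{m-2}$. We check that this implies \eqref{cond}.

If $p\ge2$, then $s=0$. Take $\kappa=\alpha/2>1$. Then \eqref{cond} reads $\alpha^2/4>m-2$, which holds.

If $p<2$, then $s=\frac{2-p}{2(p-1)}$. Take $\kappa=p$ and divide \eqref{cond} by $p-1$. The left side becomes $m-p-1>3$. Using $1+a\le e^a$ twice, and $k\ge5$, the right side is at most
\[
(p+1)\exp\frac{(2-p)(p+1)}{2k}\le3\Bigl(1-\frac{2-p}3\Bigr)e^{(2-p)/3}\le3 .
\]
This completes the proof of Theorem~\ref{main}.\qed

\appendix
\section{One target for a compact set of parameters}

The metric above depends on $(p,m)$. Here we recover the remark in \cite{Hirsch} that the target can be chosen uniformly. We use the same vector field, but the curve now comes from White's shooting argument \cite{White}.

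\begin{proposition}
Let $\mathcal P$ be a compact set of pairs $(p,m)$ satisfying the hypotheses of Theorem~\ref{main}. There is a closed Riemannian manifold $N$ that admits, for every $(p,m)\in\mathcal P$, a uniquely minimizing map with an isolated singularity at $0$ and a circle of tangent maps.
\end{proposition}

\begin{proof}
A uniquely minimizing map stays so if we multiply its target by another manifold and take the new component constant. By compactness, we may thus assume that $m$ is fixed and that $p$ ranges over a compact interval on which \eqref{cond} holds with a single $\kappa$. All bounds below are uniform in $p$.

On $T=(\R/2\pi\Z)^2$ let $f=\eps\chi(y)e^{-1/y}\sin(\theta-1/y)$ for $y>0$ and $f=0$ for $y\le0$. The critical set of $f$ in the band $0\le y\le1$ is $\Gamma=\{y=0\}$. Give $N=T\times S^k$ the metric $e^{2f}(g_T+g_S)$, which does not depend on $p$. Constant factors do not affect minimizers, so we may compute with $g=k^{2/p-1}e^{2f}(g_T+g_S)$.

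\emph{The curve.} For a curve $\gamma(t)$ in $T$, now put
\[
h=e^{pf(\gamma)}\bigl(1+|\dot\gamma|^2/k\bigr)^{p/2-1},\qquad
\ell=h\,(k+|\dot\gamma|^2),\qquad \xi=h\dot\gamma,
\]
and consider the equation
\begin{equation}\label{ode}
\dot\xi+\alpha\xi=\ell\,\nabla f(\gamma).
\end{equation}
As a function of $\dot\gamma$, $\ell$ is superlinear, has positive definite Hessian, and has gradient $p\xi$. So \eqref{ode} is a smooth first order system for $(\gamma,\xi)$. For small $\eps$ the compact set $Q=\{|\xi|\le\sqrt\eps\}$ is forward invariant, since $\ell\nabla f=O(\eps)$ there. The function $H=\ell-p\,\xi\cdot\dot\gamma$ satisfies
\[
\dot H=p\alpha h|\dot\gamma|^2,\qquad H\le k\,e^{pf(\gamma)}\ \text{ with equality exactly when }\dot\gamma=0 .
\]
The first relation follows from \eqref{ode} and the second from convexity. The forward or backward limit set of a solution in $Q$ is invariant and $H$ is constant on it. It therefore consists of rest points, where $\xi=0$ and $\nabla f=0$.

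For $j\ge2$, let $\gamma_j$ start at rest at $(\theta,y)=(j+\pi/2,\,1/j)$. Along it $H\ge H(0)>k$, so it neither meets nor accumulates at $\Gamma$. It must therefore reach $y=1$, at a first time $t_j$. The initial data approach the circle of rest points, so $t_j\to\infty$. A subsequence of $\gamma_j(t_j+\cdot)$ converges to a solution $\gamma$ in $Q$, defined on $(-\infty,0]$, with $y(0)=1$, $0\le y\le1$ and $H\ge k$.

If $y$ vanished at some time, $H\ge k$ would force a rest point, contradicting $y(0)=1$. So $y>0$, and $H\ge k$ gives $\sin(\theta-1/y)\ge0$. Hence a continuous lift of $\theta-1/y$ is bounded. Backward limit points are rest points, so $y\to0$ and $\dot\gamma\to0$ as $t\to-\infty$. This proves \eqref{limit}. As in Section~\ref{sec:spiral}, the map $U=(\gamma(\log r),\nu)$ has a circle of tangent maps.

\emph{Minimality.} Put $t=\log r$ and $\zeta=z-\gamma(t)$. Define $X_V$ by \eqref{X}, with $h=h(t)$ and
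\[
W(t,z)=\sum_{i=1}^2\bigl(\xi_i(t)\sin\zeta_i+\eta\cos\zeta_i\bigr),
\]
where $\eta>0$ is chosen below. Repeat Step~2 with the product metric in place of $g_0$. Now $A\nu=(\nabla W,\kappa P\nu)$ and $Ae=(0,hPe)$ for $e\perp\nu$, so
\[
|A|^2=kh^2+|\nabla W|^2+(\kappa^2-h^2)(1-c^2).
\]
Young's inequality gives $r^p\dv X_V\le\frac{r^p}p|DV|_g^p+G_t(\zeta,c)$, where
\[
G_t(\zeta,c)=\frac kq\,e^{-qf(z)}\Bigl(\frac{|A|^2}k\Bigr)^{q/2}+\alpha W+\partial_tW-khc-\alpha\kappa(1-c)
\]
and $\partial_tW$ is taken at fixed $z$. For $V=U$ equality holds, because then $A=hrDU$, $r\langle A,DU\rangle=r^p|DU|_g^p=\ell$, and the first term of $G_t$ equals $\ell/q$. Also $|A|^2=h\ell$ there, so by \eqref{ode}
\begin{equation}\label{crit}
\nabla_\zeta G_t(0,1)=(-\ell\nabla f-\eta\dot\gamma)+\alpha\xi+(\dot\xi+\eta\dot\gamma)=0 .
\end{equation}

As $\eps\to0$, the quantities $\xi,\dot\xi,\dot\gamma$ and $h-1$ tend to $0$ uniformly in $t$. So $G_t$ converges in $C^2(T\times[-1,1])$, uniformly in $t$, to
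\[
G=\frac kq\Bigl(1+\frac{\eta^2\sum_i\sin^2\zeta_i+(\kappa^2-1)(1-c^2)}k\Bigr)^{q/2}+\alpha\eta\sum_i\cos\zeta_i-kc-\alpha\kappa(1-c).
\]
With $M=\bigl(1+(\kappa^2-1+2\eta^2)/k\bigr)^s$, inequality \eqref{mvt} gives
\[
G(0,1)-G(\zeta,c)\ge(\alpha\eta-M\eta^2)\sum_i(1-\cos\zeta_i)+\bigl(\alpha\kappa-k-M(\kappa^2-1)\bigr)(1-c).
\]
By \eqref{cond} we can fix $\eta,\delta>0$ so that the right side is at least $2\delta\Phi$, where $\Phi=1-c+\sum_i(1-\cos\zeta_i)$. The difference $G_t-G$ is small in $C^2$, and by \eqref{crit} its $\zeta$-gradient vanishes at $(0,1)$. Taylor's theorem therefore gives $G_t(0,1)-G_t(\zeta,c)\ge\delta\Phi$ for small $\eps$. Thus
\[
\tfrac1p\bigl(|DV|_g^p-|DU|_g^p\bigr)\ge\dv X_V-\dv X_U+\delta\,r^{-p}\Phi .
\]
As in Step~1, the two divergences have the same integral. Hence $E(V)>E(U)$ unless $\Phi=0$ almost everywhere, that is, unless $V=U$.
\end{proof}

\end{document}
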